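\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{An Efficient Approximation Scheme for Low-Rank Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of finding a cheapest coupling of nonnegative rank at most $K$ between two distributions on $n$ points is studied for costs that are a fixed power of an arbitrary metric. For every fixed $\epsilon>0$, a coupling with exact marginals, rank at most $K$, and cost within a factor $1+\epsilon$ of the optimum is found in time $2^{O(K\log^2K)}$ times a polynomial in the input length. When $K$ is also fixed, $O(n\log n)$ arithmetic operations suffice. Earlier algorithms guaranteed constant factors. A better dependence on $\epsilon$ is obtained for squared Euclidean and kernel costs. Under standard complexity assumptions, the metric hypothesis cannot be dropped, and the running time cannot be made polynomial in $K$ or in $1/\epsilon$.
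\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} optimal transport plan between two data sets matches individual points, which makes it expensive to compute and sensitive to sampling noise. A common remedy is to make the transport pass through a latent variable with only $K$ values, that is, to bound the nonnegative rank of the plan by $K$. This low-rank optimal transport problem was introduced by Forrow et al.~\cite{FHN19} and developed for general costs by Scetbon, Cuturi, and Peyr\'e~\cite{SCP21}. In source coding, it is the problem of designing a $K$-level quantizer with a prescribed output distribution and no common randomness (see \cite{SLY15,LZCK22}).

The rank constraint destroys convexity. Scetbon and Cuturi \cite{SC22} showed that the problem contains $K$-means as a special case, so it is NP-hard, and the solvers in \cite{FHN19,SCP21,HLGR24} are local methods. Guarantees relative to the global optimum were obtained only recently by Schmidt, Halmos, and Raphael \cite{SHR26}, for uniform marginals and hard assignments. They compute a full-rank optimal plan and then cluster the matched pairs. If the clustering is solved exactly, the loss is a factor of at most $2$ for metrics of negative type, $2+\sqrt2$ for kernel costs, and $3$ for general metrics. They also show that, for prescribed cluster masses, this reduction can lose a constant factor. For $K$-means itself, a factor $1+\epsilon$ is attainable when $K$ is fixed \cite{KSS10}, a contrast noted in \cite{SHR26}. To our knowledge, it has remained open whether low-rank transport admits such a scheme, even for the squared Euclidean cost.

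We show that it does, for every power of every metric and for arbitrary marginals. The closest algorithmic precedents are the schemes for constrained $K$-means \cite{BJK18}, metric min-sum clustering \cite{VKKR03,KLRSZ26}, and sparse Wasserstein barycenters \cite{WX25}. From the clustering literature we take adaptive sampling \cite{AV07,ADK09,BJK18} and the representation of a cluster by a few of its points. Two further difficulties arise here. First, each cluster has a source side and a target side, and their masses must agree exactly. These masses cannot be rounded to a fixed grid, because an arbitrarily small error may force mass to travel an arbitrarily long distance. Second, the cost is bilinear in the two sides, and in a general metric there is no center that summarizes either of them.

Section~\ref{sec:def} formulates the problem. Section~\ref{sec:general} gives the approximation scheme for general metrics. Section~\ref{sec:euclid} uses conditional means to obtain a faster scheme for the squared Euclidean cost and discusses the limits on the running time. Section~\ref{sec:conclusion} lists what remains open.

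We write $|\beta|$ for the total mass of a measure $\beta$, identify a point with the unit mass at that point, and denote the image of $\beta$ under a map $T$ by $T_\#\beta$. Inequalities between measures are pointwise. The letter $C$ and the notation $O(\cdot)$ hide constants that depend only on the exponent $p$ of the cost, unless other parameters are declared fixed. The value of $C$ may change from line to line.

\section{Problem Definition}\label{sec:def}

Let $(\Z,d)$ be a metric space with $n$ points, fix $p\ge1$, and let $c(u,v):=d(u,v)^p$. The input consists of two distributions $\mu$ and $\nu$ on $\Z$, an integer $K\ge1$, and query access to $c$. Masses and costs are rational. For measures $\beta,\beta'$ on $\Z$, put
\[
c(\beta,\beta'):=\sum_{u,v}\beta(u)\beta'(v)c(u,v).
\]

\begin{definition}
A \emph{factorization} is a family $(Q,R)=(Q_k,R_k)_{k=1}^K$ of nonnegative measures with
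\[
\sum_kQ_k=\mu,\qquad \sum_kR_k=\nu,\qquad |Q_k|=|R_k|=:g_k .
\]
We call $g=(g_1,\dots,g_K)$ its \emph{mass vector}. For $g_k>0$, let $\mu_k:=Q_k/g_k$ and $\nu_k:=R_k/g_k$. The \emph{cost} of the factorization is
\[
\Delta(Q,R):=\sum_{k:g_k>0}g_k\,c(\mu_k,\nu_k).
\]
The least cost of a factorization is denoted by $D^*$, and the least cost of a factorization with mass vector $g$ by $D(g)$.
\end{definition}

Both minima exist by compactness. The couplings $\sum_kg_k\,\mu_k\otimes\nu_k$ are exactly the couplings of $\mu$ and $\nu$ with nonnegative rank at most $K$. Equivalently, $D^*$ is the minimum of $\E[c(X,Y)]$ over Markov chains $X\leftrightarrow U\leftrightarrow Y$ with $X\sim\mu$, $Y\sim\nu$, and $U\in\{1,\dots,K\}$. We have $D^*=0$ only if $\mu=\nu$ and this distribution has at most $K$ atoms. That case is trivial, and we assume $D^*>0$ from now on.

We use the metric through the following consequence of Minkowski's inequality.

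\begin{proposition}\label{prop:tri}
For distributions $\beta,\beta',\beta''$ on $\Z$,
\[
c(\beta,\beta'')^{1/p}\le c(\beta,\beta')^{1/p}+c(\beta',\beta'')^{1/p}.
\]
In particular, $c(\beta,\beta'')\le2^{p-1}\big(c(\beta,\beta')+c(\beta',\beta'')\big)$, and the function $u\mapsto c(u,\beta)^{1/p}$ is $1$-Lipschitz.
\end{proposition}

\section{General Case}\label{sec:general}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\epsilon\in(0,1/2]$, returns a factorization whose cost is at most $(1+\epsilon)D^*$ with probability at least $2/3$. Its running time is
\begin{equation}\label{eq:F}
2^{O(K\epsilon^{-2p-2}\log^2(K/\epsilon))}
\end{equation}
times a polynomial in the input length. For fixed $K$ and $\epsilon$, it can be implemented with $O(n\log n)$ arithmetic operations and queries to $c$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:main}.
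\end{IEEEproof}

\begin{remark}
The algorithm keeps the best of many independent trials, each of which has two phases.

The first phase chooses the mass vector. A few sampled points define a linear surrogate for the cost, and the mass vectors of factorizations with small surrogate cost form a polytope $\G\subset\mathbb R^K$. If $g$ is an optimal mass vector and $\eta$ is small, then every point of $(1-\eta)g+\eta\G$ is nearly optimal. This set may be extremely thin, but it is a scaled copy of $\G$, so it can be hit by a random grid point adapted to $\G$.

The second phase replaces each unknown $\nu_k$ by the empirical distribution of $O(\log(2K))$ sampled points, for fixed $\epsilon$. It computes the best $Q$ against these, and then the best $R$ against $Q$. The samples miss the distant tail of $\nu_k$, which may carry a constant fraction of the cost. However, the tail adds almost the same amount to the cost of every point assigned to cluster $k$, so it does not affect the choice of $Q$ once the masses are fixed.

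No full-rank transport problem is solved. For fixed $K$ and $\epsilon$, only a vanishing fraction of the cost matrix is read.
\end{remark}

The next result includes the variant treated in \cite{SHR26}. There, $\mu$ and $\nu$ are uniform on $m$ points each, and a factorization is called \emph{hard} if no atom of $\mu$ or $\nu$ is split between clusters.

\begin{corollary}\label{cor:variants}
The following statements hold.
\begin{enumerate}
\item For a prescribed mass vector $g$, a factorization with that mass vector and cost at most $(1+\epsilon)D(g)$ can be found with the probability and time bounds of Theorem~\ref{thm:main}.
\item For fixed $K$ and $\epsilon$, a factorization of cost at most $(1+\epsilon)D^*$ can be found in deterministic polynomial time.
\item For fixed $K$ and $\epsilon$, the cheapest hard factorization can be approximated within a factor $1+\epsilon$ in deterministic polynomial time.
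\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:variants}.
\end{IEEEproof}

\begin{remark}
Some assumption on the cost is necessary. For arbitrary nonnegative costs, it is NP-hard to decide whether $D^*=0$ even when $K=2$, so no finite approximation factor is attainable unless $\mathrm P=\mathrm{NP}$. To see this, let $\mu=\nu$ be proportional to given positive integers, and let $c(u,v)$ equal $1$ if $u=v$ and $0$ otherwise. The cost vanishes exactly when $Q_k$ and $R_k$ have disjoint supports for $k=1,2$. A point in the support of $Q_1$ then lies in the support of $R_2$, and hence outside that of $Q_2$. So $Q_1$ and $R_1$ are the restrictions of $\mu$ to complementary sets. The condition $|Q_1|=|R_1|$ is therefore the NP-complete Partition problem \cite{Karp72}.
\end{remark}

\section{Euclidean Case}\label{sec:euclid}

Now let $\Z$ be a subset of a Euclidean space of any dimension, and let $c(u,v)=\|u-v\|^2$. This covers kernel costs and, by Schoenberg's theorem \cite{Sch38}, metrics of negative type. Let $a_k$ and $b_k$ be the means of $\mu_k$ and $\nu_k$, and write $\Var(\beta)$ for the mean squared distance of $\beta$ from its mean. The cost splits into two estimation errors and a transport term between conditional means:
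\begin{equation}\label{eq:split}
c(\mu_k,\nu_k)=\Var(\mu_k)+\Var(\nu_k)+\|a_k-b_k\|^2 .
\end{equation}
This decomposition is known; see \cite{LZCK22,SHR26}, and \cite[Theorem 1]{XLCZ24} for a version with mutual information constraints. We use it to confine the nonconvexity to the choice of $K$ points. For $w=(w_1,\dots,w_K)$, define
\begin{equation}\label{eq:Psi}
\Psi_w(Q,R):=\sum_{k:g_k>0}\Big[c(Q_k,w_k)+c(R_k,w_k)+\frac1{2g_k}\Big\|\sum_u\big(Q_k(u)-R_k(u)\big)u\Big\|^2\Big].
\end{equation}
For a fixed mass vector, $\Psi_w$ is a convex quadratic function of $(Q,R)$.

\begin{theorem}\label{thm:euclid}
For the case $c(u,v)=\|u-v\|^2$, every factorization and every $w$ satisfy
\begin{equation}\label{eq:identity}
\Psi_w(Q,R)=\Delta(Q,R)+2\sum_{k:g_k>0}g_k\Big\|w_k-\frac{a_k+b_k}2\Big\|^2 .
\end{equation}
Moreover, a factorization of cost at most $(1+\epsilon)D^*$ can be found, with probability at least $2/3$, in time
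\[
2^{O((K/\epsilon)\log(K/\epsilon))}
\]
times a polynomial in the input length. The algorithm uses only the values of $c$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:euclid}.
\end{IEEEproof}

\begin{remark}
Without its last term, \eqref{eq:Psi} is the barycenter objective used as a surrogate in \cite{FHN19}. That objective counts only half of $\|a_k-b_k\|^2$, so it can underestimate the cost by a factor of $2$. The last term restores the missing half and preserves convexity.
\end{remark}

\begin{remark}
When $\mu=\nu$, it follows from \eqref{eq:split} that $D^*$ is twice the optimal $K$-means cost of $\mu$, as shown in \cite{SC22}. Two known results for $K$-means thus carry over. First, for some $\epsilon_0>0$, approximation within $1+\epsilon_0$ is NP-hard when $K$ is part of the input \cite{ACKS15}. Second, $2$-means is NP-hard for points with coordinates in $\{0,\pm1\}$ \cite{ADHP09}. On such instances the objective is polynomially bounded, and its distinct values differ by at least an inverse polynomial. Consequently, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the running times in Theorems~\ref{thm:main} and~\ref{thm:euclid} can be made polynomial neither in $K$ for every fixed $\epsilon$, nor in $1/\epsilon$ for $K=2$.
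\end{remark}

\section{Conclusion}\label{sec:conclusion}

For fixed rank, low-rank optimal transport with a metric power cost can be approximated to any accuracy in nearly linear time, with no violation of the rank or marginal constraints. The number of trials is too large for direct practical use, and we have not determined its optimal dependence on $K$ and $\epsilon$. The best polynomial-time approximation factor when $K$ is part of the input also remains open.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\delta\in(0,1/4]$ be smaller than a suitable constant depending on $p$. It will be set to a constant multiple of $\epsilon$ at the end. For $a,b\ge0$, the mean value theorem and convexity give, respectively,
\begin{align}
|a^p-b^p|&\le p\,|a-b|\max\{a,b\}^{p-1},\label{eq:mv}\\
(a+b)^p&\le(1+\delta)^{p-1}a^p+(1+1/\delta)^{p-1}b^p\le(1+C\delta)a^p+(2/\delta)^{p-1}b^p.\label{eq:weak}
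\end{align}
Put $\omega:=(\mu+\nu)/2$. For a nonempty set $B\subseteq\Z$, let $d(u,B):=\min_{b\in B}d(u,b)$ and
\[
\Gamma(B):=\sum_u\omega(u)\,d(u,B)^p .
\]
The parameters are\footnote{The numbers $2^{p-1}M$ and $1/\eta$, which the algorithm uses, may be rounded up to integers. This changes only the constants.}
\[
\alpha:=2\cdot10^p,\qquad \kappa:=\frac{8\alpha K}{\delta^p},\qquad M:=\frac{4\cdot15^p}{\delta},\qquad \eta:=\delta^{p+2},\qquad N:=\lceil K/\eta\rceil,
\]
together with an integer $t=O(\delta^{-2p-2}\log(K/\delta))$ specified in Lemma~\ref{lem:Q}. One trial consists of five steps.

\begin{enumerate}
\item Start $B$ with one point drawn from $\omega$. While $B$ has fewer than $K$ points and $\Gamma(B)>0$, add a point drawn from the distribution $\omega(u)d(u,B)^p/\Gamma(B)$. For the final $B$, let $\pi$ be the average of this distribution and the uniform distribution on $B$. If $\Gamma(B)=0$, let $\pi$ be uniform on $B$.

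\item Draw $z_k,z'_k$, $1\le k\le K$, independently from $\pi$, and let $\rho_k:=d(z_k,z_k')$. Compute the minimum $\Phi_0$, over all factorizations, of the linear function
\[
\Phi(Q,R):=\sum_k\big[c(Q_k,z_k)+c(R_k,z_k)+|Q_k|\rho_k^p\big].
\]
Let $\G$ be the nonempty polytope of mass vectors of factorizations with $\Phi\le2^{p-1}M\Phi_0$.

\item Choose $g'\in\G$ one coordinate at a time. Given $g'_1,\dots,g'_{j-1}$, compute the interval of values of the $j$th coordinate on the corresponding slice of $\G$. Divide it into $N$ equal parts, and let $g'_j$ be a uniformly random one of the $N+1$ endpoints.

\item For each $k$, let $\hat\nu_k$ be the empirical distribution of $t$ independent draws from $\pi$. Let $Q'$ minimize $\sum_kc(Q_k,\hat\nu_k)$ subject to $Q_k\ge0$, $\sum_kQ_k=\mu$, and $|Q_k|=g'_k$.

\item Let $R'$ minimize $\Delta(Q',R)$ subject to $R_k\ge0$, $\sum_kR_k=\nu$, and $|R_k|=g_k'$.
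\end{enumerate}
Every trial produces a factorization $(Q',R')$.

The analysis compares a trial with a reference factorization of cost $V\ge D^*$. For each of its indices with $g_k>0$, put
\[
L_k:=c(\mu_k,\nu_k),\qquad s_k:=L_k+\frac{V}{Kg_k},\qquad r_k:=s_k^{1/p},\qquad \lambda_k:=\frac{\mu_k+\nu_k}2 .
\]
Indices with $g_k=0$ are omitted from sums unless stated otherwise. Then
\begin{equation}\label{eq:s}
\sum_kg_k\lambda_k=\omega,\qquad \sum_kg_ks_k\le2V,\qquad g_ks_k\ge V/K .
\end{equation}
By averaging over $\mu_k$, there is a point $o_k$ with $c(o_k,\nu_k)\le L_k$. Proposition~\ref{prop:tri} gives $c(o_k,\mu_k)\le2^pL_k$. Hence
\begin{equation}\label{eq:o}
c(o_k,\nu_k)\le L_k,\qquad c(o_k,\lambda_k)\le2^pL_k .
\end{equation}

Call $B$ \emph{good} if $\Gamma(B)\le\alpha D^*$. The first lemma follows the argument of \cite{ADK09}.

\begin{lemma}\label{lem:seed}
Step 1 produces a good set with probability at least $(4\cdot3^p)^{-K}$.
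\end{lemma}
\begin{IEEEproof}
Take an optimal factorization as the reference. Let $h_k:=c(o_k,\lambda_k)$, and let $A_k$ be the closed ball of radius $(2h_k)^{1/p}$ about $o_k$. By Markov's inequality, $\lambda_k(A_k)\ge1/2$. Call $k$ \emph{covered} if $d(o_k,B)\le2(2h_k)^{1/p}$. Adding a point of $A_k$ to $B$ makes $k$ covered.

The contribution of $k$ to $\Gamma(B)$ is $g_k\sum_u\lambda_k(u)d(u,B)^p$. For covered $k$, Minkowski's inequality bounds it by $5^pg_kh_k$. By \eqref{eq:o}, the covered indices contribute at most $\alpha D^*/2$ in total. So if $B$ is not good, the uncovered indices contribute more than half of $\Gamma(B)$.

Let $k$ be uncovered and put $\ell:=d(o_k,B)$. The contribution of $k$ is at most $g_k(3\ell/2)^p$, and the part of it that comes from $A_k$ is at least $g_k(\ell/2)^p/2$. Hence, as long as $B$ is not good, the next point covers a new index with probability at least $1/(4\cdot3^p)$. The first point covers an index with probability at least $1/2$. A set that covers every index is good, and a good set remains good when points are added.
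\end{IEEEproof}

The next lemma lets draws from $\pi$ simulate draws from the unknown clusters. The device of moving nearby points onto $B$ comes from \cite{BJK18}. Let $T_k(u)$ be a nearest point of $B$ to $u$ if $d(u,B)\le\delta r_k$, and let $T_k(u):=u$ otherwise. Thus $T_k$ moves no point by more than $\delta r_k$.

\begin{lemma}\label{lem:dom}
Let $B$ be good. For any reference factorization and any distribution $\beta\le4\lambda_k$, we have $T_{k\#}\beta\le\kappa\pi$.
\end{lemma}
\begin{IEEEproof}
For $u\in B$, we have $T_{k\#}\beta(u)\le1\le2K\pi(u)$. If $u\notin B$ has positive mass under $T_{k\#}\beta$, then $d(u,B)>\delta r_k$. By \eqref{eq:s} and $\Gamma(B)\le\alpha V$,
\[
T_{k\#}\beta(u)=\beta(u)\le\frac{4\omega(u)}{g_k}\le\frac{4\omega(u)d(u,B)^p}{\delta^pg_ks_k}\le\frac{4\alpha K}{\delta^p}\cdot\frac{\omega(u)d(u,B)^p}{\Gamma(B)}\le\kappa\pi(u).
\]
\end{IEEEproof}

Consequently, an event that has probability $q$ under $m$ independent draws from distributions of this form has probability at least $q\kappa^{-m}$ under $m$ independent draws from $\pi$.

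We now analyze the choice of the mass vector.

\begin{lemma}\label{lem:hit}
For any fixed $g\in\G$, Step 3 produces a point of $(1-\eta)g+\eta\G$ with probability at least $(N+1)^{-K}$.
\end{lemma}
\begin{IEEEproof}
Let $\G_j$ be the slice of $\G$ after $j$ coordinates have been fixed, and let $\eta_j:=\eta(1-j/K)$. We construct points $x_j\in\G_j$, starting from $x_0=g$, such that the sets
\[
H_j:=(1-\eta_j)x_j+\eta_j\G_j
\]
are decreasing. Given $x_{j-1}$, consider
\[
x(y):=\frac{(1-\eta_{j-1})x_{j-1}+(\eta_{j-1}-\eta_j)y}{1-\eta_j}\in\G_{j-1},\qquad y\in\G_{j-1}.
\]
As $y$ varies, the $j$th coordinate of $x(y)$ sweeps a closed subinterval of the range of that coordinate on $\G_{j-1}$. Its relative length is at least $\eta/K\ge1/N$, so it contains a grid point. That grid point is selected with probability at least $1/(N+1)$. If it is, choose $y$ with $x(y)\in\G_j$ and set $x_j:=x(y)$. Since $\G_{j-1}$ is convex and contains both $y$ and $\G_j$,
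\[
H_j=(1-\eta_{j-1})x_{j-1}+(\eta_{j-1}-\eta_j)y+\eta_j\G_j\subseteq H_{j-1}.
\]
If all $K$ selections succeed, then $\{g'\}=H_K\subseteq H_0=(1-\eta)g+\eta\G$.
\end{IEEEproof}

\begin{lemma}\label{lem:mass}
Let $B$ be good. With probability at least $\big(\delta/(4\kappa^2(N+1))\big)^K$, Steps 2 and 3 produce $g'$ with $D(g')\le(1+C\delta)D^*$.
\end{lemma}
\begin{IEEEproof}
Take an optimal factorization $(Q,R)$ as the reference, so that $V=D^*$. We claim that, with probability at least $(\delta/(4\kappa^2))^K$, every $k$ with $g_k>0$ satisfies
\begin{equation}\label{eq:anchor}
c(z_k,\lambda_k)\le7^ps_k,\qquad \rho_k^p\le\frac{15^ps_k}\delta,\qquad \lambda_k\{u:d(u,z_k)>\rho_k+\delta r_k\}\le\delta .
\end{equation}
By Lemma~\ref{lem:dom}, it suffices to show that \eqref{eq:anchor} has probability at least $\delta/4$ when $z_k=T_k(U)$ and $z_k'=T_k(U')$ for independent $U,U'\sim\lambda_k$.

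By \eqref{eq:o} and Markov's inequality, $d(U,o_k)\le4r_k$ with probability at least $1/2$. In that case $d(z_k,o_k)\le5r_k$, and Proposition~\ref{prop:tri} gives the first inequality. Fix such a $z_k$, and let $q\ge0$ be the smallest number with $\lambda_k\{d(\cdot,z_k)>q\}\le\delta$. Then $\lambda_k\{d(\cdot,z_k)\ge q\}>\delta$. Another application of Markov's inequality shows that
\[
q\le d(U',z_k)\le7r_k(2/\delta)^{1/p}
\]
with probability at least $\delta/2$. Since $|\rho_k-d(U',z_k)|\le\delta r_k$, the other two inequalities follow. This proves the claim.

Assume \eqref{eq:anchor}. Then \eqref{eq:s} gives $\Phi(Q,R)\le MV$. Proposition~\ref{prop:tri} gives $\Delta\le2^{p-1}\Phi$ for every factorization, and so $2^{1-p}V\le\Phi_0\le MV$. The threshold that defines $\G$ therefore lies between $MV$ and $2^{p-1}M^2V$. In particular, $g\in\G$. By Lemma~\ref{lem:hit}, with probability at least $(N+1)^{-K}$ we have $g'=(1-\eta)g+\eta g''$, where $g''$ is the mass vector of a factorization $(Q'',R'')$ with
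\begin{equation}\label{eq:Phi2}
\Phi(Q'',R'')\le C\delta^{-2}V .
\end{equation}
It remains to bound the cost of $(1-\eta)(Q,R)+\eta(Q'',R'')$, whose mass vector is $g'$.

Fix $k$ with $g_k>0$. Let $\bar\rho:=\rho_k+\delta r_k$, and let $A$ be the closed ball of radius $\bar\rho$ about $z_k$. By \eqref{eq:anchor}, both $\mu_k(A)$ and $\nu_k(A)$ are at least $1-2\delta$. Let $X\sim\mu_k$ and $Y\sim\nu_k$ be independent. Restricting $\E[c(X,Y)]$ to the two events on which exactly one of $X,Y$ lies in $A$ yields
\[
L_k\ge(1-2\delta)\,\E\big[(d(X,z_k)-\bar\rho)_+^p+(d(Y,z_k)-\bar\rho)_+^p\big],
\]
where $(a)_+:=\max\{a,0\}$. Apply \eqref{eq:weak} with $b=\bar\rho$, and use $\bar\rho^{\,p}\le2^{p-1}(\rho_k^p+\delta^ps_k)$. This gives
\begin{equation}\label{eq:additive}
c(\mu_k,z_k)+c(\nu_k,z_k)\le L_k+C\delta s_k+C\delta^{1-p}\rho_k^p .
\end{equation}

For $g_k''>0$, let $\mu_k'',\nu_k''$ be the normalized versions of $Q_k'',R_k''$, and put
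\[
f_k:=c(\mu_k'',z_k)+c(\nu_k'',z_k)+\rho_k^p .
\]
Then $\sum_{k:g_k''>0}g_k''f_k=\Phi(Q'',R'')$ and $c(\mu_k'',\nu_k'')\le2^{p-1}f_k$. Suppose that $m:=(1-\eta)g_k$ and $m'':=\eta g_k''$ are both positive, and let $\theta:=m''/(m+m'')$. Cluster $k$ of the mixture has cost
\[
m(1-\theta)L_k+m\theta\big[c(\mu_k,\nu_k'')+c(\mu_k'',\nu_k)\big]+m''\theta\,c(\mu_k'',\nu_k'').
\]
By Proposition~\ref{prop:tri} with $z_k$ as the intermediate point, followed by \eqref{eq:weak} and \eqref{eq:additive}, the bracket is at most $L_k+C\delta s_k+C\delta^{1-p}f_k$. Since $m\theta\le\min\{m,m''\}$, the cost of the cluster is at most
\[
mL_k+C\delta ms_k+C\delta^{1-p}m''f_k .
\]
If $m$ or $m''$ is zero, the same bound holds with the corresponding terms omitted. Summing over all $k$ and using \eqref{eq:s} and \eqref{eq:Phi2}, we obtain
\[
D(g')\le V+C\delta V+C\eta\delta^{-p-1}V\le(1+C\delta)V .
\]
\end{IEEEproof}

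We turn to the second phase.

\begin{lemma}\label{lem:Q}
There is a choice of $t=O(\delta^{-2p-2}\log(K/\delta))$ with the following property. If $B$ is good and $g'$ is any mass vector, then with probability at least $\kappa^{-Kt}/2$, Steps 4 and 5 produce a factorization with $\Delta(Q',R')\le(1+C\delta)D(g')$.
\end{lemma}
\begin{IEEEproof}
Write $g=g'$, and take as the reference a factorization $(Q,R)$ with mass vector $g$ and cost $V=D(g)$. Put $S_k(u):=c(u,\nu_k)+s_k$. By Proposition~\ref{prop:tri} and \eqref{eq:o},
\begin{equation}\label{eq:uo}
d(u,o_k)\le2S_k(u)^{1/p}.
\end{equation}

We first remove the tail of $\nu_k$. Let $E_k:=\{y:d(y,o_k)\le r_k/\delta\}$, so that $\nu_k(E_k^c)\le\delta^p$. Define
\[
\nu_k^\circ:=\nu_k(\,\cdot\mid E_k),\qquad \bar\nu_k:=T_{k\#}\nu_k^\circ,\qquad \tau_k:=\sum_{y\notin E_k}\nu_k(y)c(o_k,y).
\]
For every $u$, \eqref{eq:mv}, H\"older's inequality, and \eqref{eq:uo} give
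\begin{align*}
\Big|\sum_{y\notin E_k}\nu_k(y)c(u,y)-\tau_k\Big|
&\le p\,d(u,o_k)\sum_{y\notin E_k}\nu_k(y)\big(d(u,o_k)+d(o_k,y)\big)^{p-1}\\
&\le p\,d(u,o_k)\,\nu_k(E_k^c)^{1/p}\big(d(u,o_k)+r_k\big)^{p-1}\\
&\le C\delta S_k(u).
\end{align*}
Since $\nu_k^\circ\le2\nu_k$, we also have
\[
0\le c(u,\nu_k^\circ)-\sum_{y\in E_k}\nu_k(y)c(u,y)=\nu_k(E_k^c)\,c(u,\nu_k^\circ)\le2\delta S_k(u).
\]
Finally, $c(u,\bar\nu_k)^{1/p}$ and $c(u,\nu_k^\circ)^{1/p}$ differ by at most $\delta r_k$, and both are at most $3S_k(u)^{1/p}$. By \eqref{eq:mv}, their $p$th powers differ by at most $C\delta S_k(u)$. Altogether,
\begin{equation}\label{eq:trunc}
|c(u,\bar\nu_k)+\tau_k-c(u,\nu_k)|\le C\delta S_k(u)\qquad\text{for all }u .
\end{equation}

We next control the sampling error. Since $\nu_k^\circ\le4\lambda_k$, Lemma~\ref{lem:dom} reduces the task to showing that the conclusion has probability at least $1/2$ when the $t$ points defining $\hat\nu_k$ are drawn from $\bar\nu_k$. Let
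\[
e_k(u):=|c(u,\hat\nu_k)-c(u,\bar\nu_k)|,
\]
and call $u$ \emph{exceptional} for $k$ if $e_k(u)>\delta S_k(u)$. Every point $z$ in the support of $\bar\nu_k$ satisfies $d(z,o_k)\le2r_k/\delta$, and hence $c(u,z)\le(4/\delta)^pS_k(u)$ by \eqref{eq:uo}. By Hoeffding's inequality, each $u$ is exceptional for $k$ with probability at most
\[
\xi:=2\exp\big(-2t\delta^{2p+2}/16^p\big).
\]
Let $t$ be the least integer for which $K^2\xi\le1/4$ and $2\alpha K(3/\delta^3)^p\xi\le\delta/4$. With probability at least $3/4$, no point of $B$ is exceptional for any $k$. Assume that this is so, and distinguish three cases.

\emph{Case 1: $d(u,b)\le\delta r_k$ for some $b\in B$.} The $p$th roots of $c(\cdot,\nu_k)$, $c(\cdot,\bar\nu_k)$, and $c(\cdot,\hat\nu_k)$ are $1$-Lipschitz. Hence $S_k(b)\le CS_k(u)$. As $b$ is not exceptional, the last two roots are at most $CS_k(u)^{1/p}$ at both $b$ and $u$. By \eqref{eq:mv},
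\[
e_k(u)\le e_k(b)+C\delta S_k(u)\le C\delta S_k(u).
\]

\emph{Case 2: $d(u,o_k)\ge r_k/\delta^2$.} Every $z$ in the support of $\bar\nu_k$ satisfies $|d(u,z)-d(u,o_k)|\le2\delta\,d(u,o_k)$. By \eqref{eq:mv} and \eqref{eq:uo}, $e_k(u)\le C\delta S_k(u)$.

\emph{Case 3: neither holds.} Every such $z$ satisfies $d(u,z)\le3r_k/\delta^2$. So $e_k(u)\le(3/\delta^2)^ps_k$, and $e_k(u)\le\delta S_k(u)$ unless $u$ is exceptional.

Let $\mathcal{X}_k$ be the set of points that are exceptional for $k$ and satisfy $d(u,B)>\delta r_k$. The three cases show that
\begin{equation}\label{eq:err}
e_k(u)\le C\delta S_k(u)+(3/\delta^2)^ps_k\,1\{u\in\mathcal{X}_k\}.
\end{equation}
Because $\mu\le2\omega$ and $B$ is good,
\[
\mu\{u:d(u,B)>\delta r_k\}\le\frac{2\alpha V}{\delta^ps_k}.
\]
Therefore, without conditioning,
\[
\E\Big[\sum_k(3/\delta^2)^ps_k\,\mu(\mathcal{X}_k)\Big]\le2\alpha K(3/\delta^3)^p\xi V\le\delta V/4 .
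\]
By Markov's inequality and a union bound, with probability at least $1/2$ the sum inside this expectation is at most $\delta V$ and \eqref{eq:err} holds.

On this event, let $\tilde Q$ be any feasible point of Step 4. We have $\tilde Q_k\le\mu$, $|\tilde Q_k|=g_k$, and $\Delta(\tilde Q,R)=\sum_kc(\tilde Q_k,\nu_k)$. Integrating \eqref{eq:trunc} and \eqref{eq:err} against $\tilde Q_k$, summing over $k$, and using \eqref{eq:s}, we obtain
\[
\Big|\sum_kc(\tilde Q_k,\hat\nu_k)+\sum_kg_k\tau_k-\Delta(\tilde Q,R)\Big|\le C\delta\big(\Delta(\tilde Q,R)+V\big).
\]
The term $\sum_kg_k\tau_k$ does not depend on $\tilde Q$. Applying this estimate to the minimizer $Q'$ and to the reference $Q$ gives $(1-C\delta)\Delta(Q',R)\le(1+C\delta)V$. Since $\Delta(Q',R')\le\Delta(Q',R)$, the lemma follows.
\end{IEEEproof}

By Lemmas~\ref{lem:seed}, \ref{lem:mass}, and~\ref{lem:Q}, one trial has cost at most $(1+C\delta)D^*$ with probability at least
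\[
q_0:=\frac12\left(\frac{\delta}{16\cdot3^p\,\kappa^{t+2}(N+1)}\right)^K=2^{-O(K\delta^{-2p-2}\log^2(K/\delta))}.
\]
Run $F:=\lceil3/q_0\rceil$ trials and return the cheapest result. The failure probability is at most $e^{-3}$. Taking $\delta$ to be a small constant multiple of $\epsilon$ gives the approximation factor, and $F$ is bounded by \eqref{eq:F}.

Each trial solves $2K+3$ linear programs with at most $2nK$ variables. The coordinates fixed in Step 3 enter only the right-hand sides of later programs, so all bit lengths remain polynomial. This proves the first time bound.

Now fix $K$ and $\epsilon$. In each of these programs, the nonnegative variables are partitioned into at most $2n$ groups with prescribed sums, and there are at most $2K+1$ further constraints. Zemel \cite{Zemel84} showed that programs of this form with a fixed number of further constraints can be solved with a number of arithmetic operations linear in the number of variables. The only remaining superlinear task is to compute the coefficients $c(Q'_k/g'_k,u)$ in Step 5. We approximate them by sensitivity sampling \cite{LS10}.

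\begin{lemma}\label{lem:eval}
Given a distribution $\beta$ on $\Z$ and $\varphi\in(0,1/2)$, one can use $O(n\delta^{-2}\log(n/\varphi))$ operations and queries to estimate all the numbers $c(u,\beta)$, $u\in\Z$, within relative error $\delta$, with probability at least $1-\varphi$.
\end{lemma}
\begin{IEEEproof}
Let $h_0:=\min_uc(u,\beta)$. Proposition~\ref{prop:tri} gives $c(\beta,\beta)\le2^ph_0$. By Markov's inequality, the best of $\lceil\log_2(2/\varphi)\rceil$ draws from $\beta$ is a point $z$ with $h:=c(z,\beta)\le2^{p+1}h_0$, except with probability at most $\varphi/2$. If $h=0$, then $\beta$ is a point mass and there is nothing to estimate.

Otherwise, draw $Y$ from the distribution $\beta(y)(1+c(y,z)/h)/2$. For every $u$, the variable $2c(u,Y)/(1+c(Y,z)/h)$ has mean $c(u,\beta)$. By Proposition~\ref{prop:tri}, it is at most $2^p(c(u,z)+h)\le C\,c(u,\beta)$. Averaging over $O(\delta^{-2}\log(n/\varphi))$ independent copies of $Y$ proves the lemma by Hoeffding's inequality and a union bound.
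\end{IEEEproof}

Use these estimates in Step 5, with $\varphi=1/(10KF)$, and compare the trials by their estimated costs. With probability at least $9/10$, all estimates are accurate. The returned cost then exceeds the one obtained with exact coefficients by a factor of at most $(1+\delta)/(1-\delta)$. The overall failure probability is at most $e^{-3}+1/10<1/3$, and the number of operations is $O(n\log n)$. This proves Theorem~\ref{thm:main}.

\section{Proof of Corollary~\ref{cor:variants}}\label{app:variants}

For the first statement, omit Steps 2 and 3, set $g'=g$, and apply Lemmas~\ref{lem:seed} and~\ref{lem:Q}.

For the second statement, note that a successful trial exists. Steps 2--5 depend only on $K(t+2)$ points of $\Z$ and $K$ grid indices. Enumerate all $n^{K(t+2)}(N+1)^K$ choices, and evaluate the costs exactly.

For the third statement, enumerate the at most $(m+1)^K$ mass vectors whose entries are multiples of $1/m$. For each of them, enumerate the points in Step 4, and choose vertex solutions in Steps 4 and 5. Both steps are transportation problems whose supplies and demands are multiples of $1/m$, so their vertices are hard assignments. By Lemma~\ref{lem:Q}, some choice has cost at most $(1+\epsilon)D(g)$, where $g$ is the mass vector of a cheapest hard factorization. The cost of that factorization is at least $D(g)$.

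\section{Proof of Theorem~\ref{thm:euclid}}\label{app:euclid}

Let $m_k:=(a_k+b_k)/2$. By the parallelogram law,
\[
c(\mu_k,w_k)+c(\nu_k,w_k)=\Var(\mu_k)+\Var(\nu_k)+\tfrac12\|a_k-b_k\|^2+2\|w_k-m_k\|^2 .
\]
The last term in the bracket of \eqref{eq:Psi} equals $\frac12g_k\|a_k-b_k\|^2$. Comparing with \eqref{eq:split} proves \eqref{eq:identity}.

For the algorithm, keep Steps 1--3 of Appendix~\ref{app:main} with $p=2$, and replace Steps 4 and 5 as follows. Let $w_k$ be the average of $t:=\lceil1/\delta\rceil$ independent draws from $\pi$, and let $(Q',R')$ minimize $\Psi_w$ over the factorizations with mass vector $g'$. This is a convex quadratic program, so it can be solved exactly in polynomial time \cite{KTK80}. The program is invariant under translation of $\Z$. Taking a point $u_0\in\Z$ as the origin, its coefficients are determined by the inner products
\[
\langle u,v\rangle=\tfrac12\big(c(u,u_0)+c(v,u_0)-c(u,v)\big),
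\]
so only the values of $c$ are needed.

Suppose that $B$ is good, and take as the reference a factorization $(Q,R)$ with mass vector $g=g'$ and cost $V=D(g')$. The distribution $\lambda_k$ has mean $m_k$, and by \eqref{eq:split},
\[
\Var(\lambda_k)=\tfrac12\Var(\mu_k)+\tfrac12\Var(\nu_k)+\tfrac14\|a_k-b_k\|^2\le L_k/2 .
\]
Hence the mean of $T_{k\#}\lambda_k$ is within $\delta r_k$ of $m_k$, and its variance is at most $(\sqrt{L_k/2}+\delta r_k)^2\le2s_k$. If the points defining $w_k$ are drawn from $T_{k\#}\lambda_k$, then the usual bound for a sample mean \cite{IKI94} gives
\[
\E\|w_k-m_k\|^2\le\delta^2s_k+2s_k/t\le3\delta s_k .
\]
By \eqref{eq:s} and Markov's inequality,
\begin{equation}\label{eq:means}
2\sum_kg_k\|w_k-m_k\|^2\le24\delta V
\end{equation}
with probability at least $1/2$. By Lemma~\ref{lem:dom}, \eqref{eq:means} has probability at least $\kappa^{-Kt}/2$ under draws from $\pi$. When it holds, two applications of \eqref{eq:identity} give
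\[
\Delta(Q',R')\le\Psi_w(Q',R')\le\Psi_w(Q,R)\le(1+24\delta)D(g').
\]
Together with Lemmas~\ref{lem:seed} and~\ref{lem:mass}, this shows that a trial has cost at most $(1+C\delta)D^*$ with probability $2^{-O((K/\delta)\log(K/\delta))}$. Repeating the trials and taking $\delta$ to be a small constant multiple of $\epsilon$ proves the theorem.

\end{document}
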